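\documentclass{amsart}

\usepackage[a4paper,hmargin=3cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{hyperref}

\let\geq=\geqslant
\let\leq=\leqslant
\let\ptl=\partial
\let\Sg=\Sigma
\let\Om=\Omega
\let\eps=\varepsilon

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\hhn}{\mathbb{H}^n}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\escpr}[1]{\langle #1\rangle}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[The maximum principle at singular points in $\hhn$]
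{The maximum principle at singular points \\ for hypersurfaces with constant mean curvature \\ in the Heisenberg group $\hhn$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the strong maximum principle for constant mean curvature (CMC) hypersurfaces in the sub-Riemannian Heisenberg group $\hhn$, $n\geq 2$, with no hypothesis on the singular set. It was known at regular points and at isolated singular points, and the general case was left open by Cheng, Chiu, Hwang and Yang. Our result holds in every contact sub-Riemannian manifold of dimension at least five. One of the two hypersurfaces is of class $C^2$. The other may be any closed set with a weak bound on its mean curvature, for instance a perimeter minimizer.

We also prove the comparison principle for semicontinuous viscosity solutions of the CMC equation for graphs in $\hhn$, $n\geq 2$, although the equation is imposed only at regular points. It follows that Lipschitz viscosity solutions of the minimal surface equation minimize area in balls, whatever the size of their singular set. Both principles fail in $\hh^1$.
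\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

Hypersurfaces with \emph{constant mean curvature} (CMC) in the Heisenberg group $\hhn$ arise as critical points of the sub-Riemannian perimeter under a volume constraint. M.~Ritor\'e and C.~Rosales \cite{rr1} classified those which are invariant under rotations about the $t$-axis. They obtained hyperplanes, catenoids, spheres, cylinders, unduloids and nodoids, as in the Euclidean theorem of Delaunay. Later they proved that the spheres are the only compact embedded $C^2$ examples in $\hh^1$ \cite{rr2}. In recent preprints, W.-C.~Chen, W.-T.~Kao and C.-K.~Lien characterize these spheres, for $n\geq 2$, as the only bounded stable boundaries of class $C^2$ \cite{ckl1} and as the solutions of the isoperimetric problem \cite{ckl2}.

In Euclidean space, information passes from such examples to hypersurfaces without symmetries by means of the \emph{maximum principle}: two hypersurfaces with the same constant mean curvature and the same normal cannot have a one-sided tangency unless they coincide near it. The aim of this paper is to establish this principle in $\hhn$.

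To explain the difficulty, consider a graph $t=f(z)$ over a domain of $\mathbb{C}^n$. It has constant mean curvature $H$, with respect to the downward normal, when
\begin{equation}
\label{eq:cmc}
\divv\frac{\nabla f+iz}{|\nabla f+iz|}=-2nH.
\end{equation}
This equation is degenerate elliptic at every point. Moreover, it makes no sense on the \emph{singular set} $\{\nabla f+iz=0\}$, where the graph is tangent to the horizontal distribution. Even for a polynomial solution this set may have any dimension between $0$ and $n$. For a function of class $C^{1,1}$ its dimension may be arbitrarily close to $2n$, see \cite{balogh}.

J.-H.~Cheng, J.-F.~Hwang, A.~Malchiodi and P.~Yang \cite{chmy} proved a weak comparison principle for classical solutions of \eqref{eq:cmc} whose singular sets have zero $(2n-1)$-dimensional measure. The variational theory was developed in \cite{chy}. The strong maximum principle was studied by J.-H.~Cheng, H.-L.~Chiu, J.-F.~Hwang and P.~Yang \cite{cchy}. For $n\geq 2$ they proved it at regular points, by using the work of J.-M.~Bony \cite{bony}, and at points which are isolated singular points of one of the hypersurfaces. They pointed out that the problem at general singular points was open.

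Our main result (Theorem~\ref{th:main}) solves this problem in $\hhn$, $n\geq 2$, and in any contact sub-Riemannian manifold of dimension at least five. No isometries are required, and the mean curvature may be prescribed by a Lipschitz function. Only the outer hypersurface has to be $C^2$. The inner one may be a closed set satisfying a weak mean curvature inequality, which we introduce in Section~\ref{sec:sets}. Thus the theorem is a sub-Riemannian counterpart of the maximum principles of B.~Solomon and B.~White \cite{sw}, \cite{white}. It applies to perimeter minimizers without any appeal to regularity theory.

The proof rests on three facts. First, a rotation about the vertical line through a singular point moves all the other singular points to the same side of the hypersurface. This turns a set of singular tangencies into a compact one. Second, when $n\geq 2$ a short displacement along horizontal geodesics turns the mean curvature inequality into a \emph{strict} one, uniformly up to the singular set. These two facts are combined in Lemma~\ref{lem:barrier}. Third, a tangency with a strict inequality cannot occur at a singular point. This is proved in Section~\ref{sec:singular}, by observing that rotations about different vertical lines generate all the vertical translations.

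In Section~\ref{sec:graphs} the last two facts give the comparison principle for viscosity solutions of \eqref{eq:cmc} (Theorem~\ref{th:comparison}). Here both functions are only semicontinuous, and nothing is assumed at singular points. As consequences we obtain a Rad\'o type theorem, and the fact that Lipschitz viscosity solutions of the minimal surface equation are area-minimizing.

Several of our tools have earlier sources. At regular points we follow Hopf and Bony, as in \cite{cchy}. Regularization by group translations was used by C.~Wang \cite{wang}. Viscosity solutions for the horizontal mean curvature operator were studied, in the parabolic setting, in \cite{cc}, \cite{flm} and \cite{bc}. The second fact above is in the spirit of T.~Frankel's theorem \cite{frankel}, with the twisting of the distribution in the role of positive Ricci curvature. The third is related to the positive loops of contact transformations of Y.~Eliashberg and L.~Polterovich \cite{ep}.

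Finally, we state two things that we do not prove. We do not obtain an Alexandrov theorem for compact embedded CMC hypersurfaces of $\hhn$. The maximum principle alone does not give it, since $\hhn$ has no isometric reflections in hypersurfaces. Nor do we obtain the strong maximum principle when both sets are nonsmooth.

\section{Preliminaries}
\label{sec:preliminaries}

We identify $\hhn$ with $\mathbb{C}^n\times\rr$, with coordinates $z_k=x_k+iy_k$ and $t$. The horizontal distribution has the left-invariant orthonormal basis
\[
X_k=\frac{\ptl}{\ptl x_k}+y_k\,\frac{\ptl}{\ptl t},\qquad
Y_k=\frac{\ptl}{\ptl y_k}-x_k\,\frac{\ptl}{\ptl t},\qquad k=1,\dots,n,
\]
and the volume is the Lebesgue measure.

More generally, $M$ will denote a \emph{contact sub-Riemannian manifold}. By this we mean a manifold of dimension $2n+1$ with a contact distribution, a smooth metric on this distribution, and a smooth volume. Any open subset of $M$ is again such a manifold. We fix a locally Lipschitz function $h$ on $M$.

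For a $C^2$ function $u$, let $\nabla_Hu$ be its horizontal gradient. Where $\nabla_Hu\neq 0$ we define
\begin{equation}
\label{eq:mc}
2n\,H_u=\divv\frac{\nabla_Hu}{|\nabla_Hu|}.
\end{equation}
Then $H_u(x)$ is the \emph{mean curvature} at $x$ of the level set through $x$, with respect to the normal pointing into $\{u\leq u(x)\}$. In $\hhn$ this agrees with the definition in \cite{rr1}. The \emph{singular set} $\Sg_0$ of a hypersurface $\Sg$ is the set of points where $\Sg$ is tangent to the distribution. The points of $\Sg-\Sg_0$ are called \emph{regular}.

Let $\Sg$ be a $C^2$ hypersurface and $x_0\in\Sg$. By multiplying a local contact form by a positive function, we can add any horizontal vector to its Reeb field at $x_0$. So we may suppose that the Reeb field is transverse to $\Sg$. Darboux's theorem gives coordinates $x=(z,t)\in\rr^{2n}\times\rr$, centered at $x_0$, in which the form is
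\[
dt+\escpr{Az,dz},
\]
where $A$ is an invertible skew-symmetric matrix. After a linear change of $z$, the horizontal fields $V_j=\ptl_j-(Az)_j\,\ptl_t$ are orthonormal at the origin. After changing the signs of $t$ and $A$ if necessary, a given side of $\Sg$ is a subgraph $\{t\leq g(z)\}$. We call these \emph{adapted coordinates}. In $\hhn$ the usual coordinates have the form above, with $Az=iz$.

For a function $\phi(z)$ we write
\[
p_\phi=\nabla\phi+Az,\qquad \nu_\phi=p_\phi/|p_\phi|.
\]
The singular set of the graph of $\phi$ is $\{p_\phi=0\}$. Let $u=t-\phi(z)$, and let $a(x)$ be the inverse of the matrix $\escpr{V_j,V_k}$. Then $\nabla_Hu=-\sum_j(a\,p_\phi)_j\,V_j$. At a regular point $x=(z,\phi(z))$ we get from \eqref{eq:mc}
\begin{equation}
\label{eq:operator}
\mm[\phi]:=2n\,|\nabla_Hu|\,(h-H_u)=\tr\big(P(x,p_\phi)\,D^2\phi\big)+\beta(x,p_\phi),
\end{equation}
where
\[
P(x,p)=a-\frac{ap\otimes ap}{\escpr{ap,p}}.
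\]
The function $\beta$ collects the term containing $h$ and the terms containing derivatives of the metric or of the volume. The matrix $P$ is smooth for $p\neq 0$, homogeneous of degree zero in $p$, and nonnegative with kernel $\rr p$. The function $\beta$ is positively homogeneous of degree one in $p$, and locally in $x$
\begin{equation}
\label{eq:beta}
|\beta(x,p)-\beta(x',p')|\leq C\,\big(|p|\,|x-x'|+|p-p'|\big).
\end{equation}
At the origin $P(0,p)$ is the orthogonal projection $P_0(p)$ onto $p^\bot$. We define the model operator
\[
\ff[\phi]=\tr\big(P_0(p_\phi)\,D^2\phi\big)=\Delta\phi-D^2\phi(\nu_\phi,\nu_\phi).
\]
In $\hhn$ we have $\mm[\phi]=\ff[\phi]+2nh\,|p_\phi|$. When $h$ is a constant $H$, the equation $\mm[f]=0$ is \eqref{eq:cmc}.

Write $A=JS$, where $S=(-A^2)^{1/2}$ is positive definite. The matrix $J$ is orthogonal, commutes with $A$, and satisfies $J^2=-I$. The \emph{translations} and \emph{rotations}
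\[
T_b\phi(z)=\phi(z+b)+\escpr{Ab,z},\qquad R_s\phi(z)=\phi(e^{sJ}z),
\]
satisfy $p_{T_b\phi}(z)=p_\phi(z+b)$ and $p_{R_s\phi}(z)=e^{-sJ}p_\phi(e^{sJ}z)$. Hence they leave $\ff$ invariant. Translations are induced by changes of coordinates which preserve the contact form, so we can use them to move any point to the origin. We will also need the identities
\begin{gather}
\label{eq:group}
T_bT_{b'}\phi=T_{b+b'}\phi+\escpr{Ab',b},\qquad R_\pi T_b=T_{-b}R_\pi,
\\
\label{eq:rotation}
\frac{\ptl}{\ptl s}\,R_s\phi=\escpr{\nabla R_s\phi,Jz}=\escpr{p_{R_s\phi},Jz}-\escpr{Sz,z}.
\end{gather}
The last term in \eqref{eq:rotation} has a sign, and it is the only one that survives at singular points.

Let $f$ be upper semicontinuous, with values in $[-\infty,+\infty)$. A $C^2$ function $\phi$ \emph{touches $f$ from above} at $z$ if $\phi\geq f$ near $z$ and $\phi(z)=f(z)$. We say that $\mm[f]\geq c$ \emph{in the viscosity sense} if $\mm[\phi](z)\geq c$ whenever $\phi$ touches $f$ from above at a point $z$ with $p_\phi(z)\neq 0$. \emph{Nothing is required when $p_\phi(z)=0$.} The inequality $\mm[g]\leq c$ for lower semicontinuous $g$, and the inequalities for $\ff$, are defined in the same way. Since $p_\phi\neq 0$ is an open condition, these inequalities pass to relaxed limits as usual \cite[\S 6]{cil}.

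We say that $f$ is \emph{$K$-semiconvex} if $f+K|z|^2/2$ is convex, and that $g$ is \emph{$K$-semiconcave} if $-g$ is $K$-semiconvex.

\begin{lemma}
\label{lem:jensen}
Let $f$ be $K$-semiconvex and $g$ be $K$-semiconcave. Then, we have
\begin{itemize}
\item[(i)] At almost every point, $f$ is twice differentiable and $p_f\neq 0$. So a viscosity inequality for $f$ holds pointwise almost everywhere. The same is true for $g$.
\item[(ii)] Suppose that $\chi$ is $C^2$ and that $f-g-\chi$ has a local maximum at $z_0$. Then $f$ and $g$ are differentiable at $z_0$. If $p_f(z_0)$ and $p_g(z_0)$ do not vanish, there is a sequence $z_k\to z_0$, outside any prescribed null set, along which $p_f\to p_f(z_0)$, $p_g\to p_g(z_0)$, and
\[
\limsup\,(\ff[f]-\ff[g])(z_k)\leq 2n\eta+2\,(K+\eta)\,|\nu_f(z_0)-\nu_g(z_0)|.
\]
Here $\eta$ is the operator norm of $D^2\chi(z_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
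By Alexandrov's theorem, $\nabla f$ has a symmetric differential almost everywhere. At a density point of $\{p_f=0\}$ this differential would be $-A$. This proves (i).

In (ii), the functions $f$ and $g$ are trapped at $z_0$ between $C^2$ functions. So they are differentiable there, and their gradients are continuous at $z_0$. Apply Jensen's lemma \cite[Lemma A.3]{cil} to $f-g-\chi-|z-z_0|^4$. We obtain points $z_k\to z_0$, outside the null set, along which $D^2f\to X$ and $D^2g\to Y$, with $-KI\leq X\leq Y+\eta I$ and $Y\leq KI$. In particular, the norm of $Y$ is at most $K+\eta$. The limit of $\ff[f]-\ff[g]$ is
\[
\tr\big(P_0(p_f)(X-Y)\big)+Y(\nu_g,\nu_g)-Y(\nu_f,\nu_f),
\]
and the estimate follows.
\end{proof}

\section{Sets with bounded mean curvature and examples}
\label{sec:sets}

In this section we introduce the sets to which the maximum principle will apply. The definition is modelled on the Riemannian one in \cite{white}.

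We say that a closed set $E\subset M$ has \emph{mean curvature at most $h$} if $H_u(x)\leq h(x)$ whenever $u$ is a $C^2$ function, the restriction of $u$ to $E$ has a local maximum at $x$, and $\nabla_Hu(x)\neq 0$.

\begin{lemma}
\label{lem:sets}
The following sets have mean curvature at most $h$.
\begin{itemize}
\item[(i)] A closed domain with $C^2$ boundary whose mean curvature with respect to the inner normal satisfies $H\leq h$ at the regular points.
\item[(ii)] A properly immersed $C^2$ hypersurface with $|H|\leq h$ at the regular points.
\item[(iii)] The support of the characteristic function $\chi_F$ of a set $F$ which locally minimizes $\pp(F)-2n\int_Fh$, where $\pp$ is the sub-Riemannian perimeter.
\end{itemize}
\end{lemma}

\begin{proof}
In cases (i) and (ii) the level set of $u$ has a one-sided tangency with the hypersurface at a regular point. The claim follows from \eqref{eq:operator}, since $P\geq 0$.

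Let us prove (iii). Call $E$ the support, and suppose that $H_u(x)>h(x)$. We subtract from $u$ a constant and a function vanishing to fourth order at $x$. Then we may assume that $u(x)=0$ is the strict maximum of $u$ on $E\cap\overline{B}$, where $B$ is a small coordinate ball in which $\nabla_Hu\neq 0$ and $H_u>h$. Let $\zeta$ be a smooth nondecreasing function of $u$, with values in $[0,1]$, which vanishes for $u\leq-\eps$ and equals $1$ for $u\geq 0$. For small $\eps$ the function $\zeta\chi_F$ has compact support in $B$. Denote by $|Dv|$ the horizontal variation measure of a function $v$. By the definition of perimeter,
\[
\int_{F\cap B}\big(|\nabla_H\zeta|+2n\,\zeta H_u\big)=\int_{F\cap B}\divv\Big(\zeta\,\frac{\nabla_Hu}{|\nabla_Hu|}\Big)\leq\int_B\zeta\,d|D\chi_F|.
\]
So $v=(1-\zeta)\chi_F$ satisfies
\[
|Dv|(B)\leq\int_B(1-\zeta)\,d|D\chi_F|+\int_{F\cap B}|\nabla_H\zeta|\leq\pp(F,B)-2n\int_{F\cap B}\zeta H_u.
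\]
As $x\in E$, it follows that $|Dv|(B)-2n\int_Bhv<\pp(F,B)-2n\int_{F\cap B}h$. By the coarea formula, some superlevel set of $v$ contradicts the minimality of $F$.
\end{proof}

The next examples show the features that a proof has to take into account.

\begin{example}[Large singular sets]
For $0\leq j\leq n$, the graph $t=x_1y_1+\dots+x_jy_j$ is a minimal hypersurface of $\hhn$. Its singular set is a linear subspace of dimension $j$.
\end{example}

\begin{example}[Persistent singular tangencies]
\label{ex:persistent}
In $\hhn$, let $q_\lambda=\frac12(\lambda|x|^2-\lambda^{-1}|y|^2)$, with $\lambda>0$. The values of $p_{q_\lambda}$ form the subspace $\{(\lambda e,e):e\in\rr^n\}$, and $\ff[q_\lambda]=(n-1)(\lambda-\lambda^{-1})$. If $\lambda<\mu$ then $q_\lambda<q_\mu$ except at the origin. The two subspaces meet only at $0$. So every tangency between translates of the two graphs occurs at a singular point. In particular, a singular tangency cannot always be made regular by a small translation.
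\end{example}

\begin{example}[The case $n=1$]
\label{ex:h1}
In $\hh^1$ the functions $xy$, $xy+y^2$ and $xy+1-x^2$ satisfy $\ff=0$ at their regular points. The first two have a one-sided tangency along a line, see \cite{cchy}. The last two are different and agree on the unit circle, as in an example of S.~Pauls \cite{pauls}. So both the strong and the weak maximum principles fail for $n=1$.
\end{example}

\section{Tangencies at singular points}
\label{sec:singular}

In this section we show that a strict mean curvature inequality rules out a tangency, even at a singular point. We begin with a global statement for the model operator.

\begin{lemma}
\label{lem:liouville}
Let $c_1>c_2$. There are no functions $f\leq g$ on $\rr^{2n}$ such that $f$ is $K$-semiconvex, $g$ is $K$-semiconcave, and $\ff[f]\geq c_1$, $\ff[g]\leq c_2$ almost everywhere.
\end{lemma}

\begin{proof}
Call a pair $(f,g)$ with these properties \emph{admissible}, and suppose that one exists. We divide the proof into three steps.

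\vspace{0.1cm}\noindent\emph{Step 1. Tangencies are almost singular.} Choose $\eta\in(0,1)$ and $L\geq 2$ so that
\[
2n\eta+4(K+1)/L<c_1-c_2.
\]
Suppose that $f-g-\chi$ has a local maximum at $z_0$, and that $D^2\chi(z_0)$ has norm at most $\eta$. We claim that
\begin{equation}
\label{eq:almost}
|p_f(z_0)|\leq L\,|\nabla\chi(z_0)|.
\end{equation}
Note that $p_f-p_g=\nabla\chi$ at $z_0$. If \eqref{eq:almost} failed, both vectors would be nonzero and $|\nu_f-\nu_g|\leq 2/L$. Lemma~\ref{lem:jensen} (ii) would then contradict the choice of $\eta$ and $L$. We did not use that $f\leq g$, so \eqref{eq:almost} also holds with $R_sf$ in place of $f$.

\vspace{0.1cm}\noindent\emph{Step 2. The pair $(R_sf,g)$ is admissible for all $s\geq 0$.} We only have to prove that $R_sf\leq g$. Since $f\leq g$, the function $f$ has at most quadratic growth. By semiconvexity its gradient has at most linear growth. Hence there is $C_1>0$ such that
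\begin{equation}
\label{eq:growth}
|R_sf-R_{s'}f|\leq C_1\,|s-s'|\,(1+|z|^2)\qquad\text{for all }s,\,s'.
\end{equation}
Let $\sigma=\eta/(12\,C_1)$. It suffices to treat $s\in[0,\sigma]$, since we can then repeat the argument with $R_\sigma f$ and the same $C_1$. For $\eps,\Lambda>0$ define
\[
\chi(z,s)=\eps\,e^{\Lambda s}\,(1+|z|^2)^2.
\]
Suppose that $R_sf-g-\chi$ is positive somewhere in $\rr^{2n}\times[0,\sigma]$. By \eqref{eq:growth} it attains a positive maximum at a point with $s>0$. At this point $\chi\leq C_1\sigma\,(1+|z|^2)$, and so
\[
\|D^2\chi\|\leq\frac{12\,\chi}{1+|z|^2}\leq\eta,\qquad
|\nabla\chi|^2\leq\frac{16\,\chi^2}{1+|z|^2}\leq 2\chi.
\]
The function $R_sf$ is differentiable there, by Lemma~\ref{lem:jensen} (ii). Let $a_0>0$ be the least eigenvalue of $S$. From \eqref{eq:rotation} and \eqref{eq:almost} we obtain
\[
\Lambda\chi\leq\frac{\ptl}{\ptl s}R_sf\leq|p_{R_sf}|\,|z|-a_0|z|^2\leq\frac{|p_{R_sf}|^2}{4a_0}\leq\frac{L^2}{2a_0}\,\chi.
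\]
This is impossible if $\Lambda>L^2/(2a_0)$. For such $\Lambda$ we get $R_sf\leq g+\chi$, and we let $\eps\to 0$.

\vspace{0.1cm}\noindent\emph{Step 3. Conclusion.} Fix $g$, and let $\mathcal{C}$ be the nonempty set of functions $f$ such that $(f,g)$ is admissible. By Step 2 it is invariant under $R_\pi$. If $f\in\mathcal{C}$ then $(T_bf,T_bg)$ is admissible, and so is $(R_\pi T_bf,T_bg)$. Hence $\mathcal{C}$ is invariant under $T_{-b}R_\pi T_b$, which equals $T_{-2b}R_\pi$ by \eqref{eq:group}. As $R_\pi^2$ is the identity, $\mathcal{C}$ is invariant under all the translations. By \eqref{eq:group} again,
\[
T_{-b-b'}T_bT_{b'}f=f+\escpr{Ab',b}\leq g\qquad\text{for all }b,\,b'\in\rr^{2n},
\]
which is absurd.
\end{proof}

Now we return to adapted coordinates in $M$.

\begin{proposition}
\label{prop:strict}
Suppose that $\mm[f]\geq 0$ in the viscosity sense, and that a $C^2$ function $\phi$ touches $f$ from above at $z_0$. Then there is no $c>0$ such that $\mm[\phi]\leq-c$ at all the regular points in a neighbourhood of $z_0$.
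\end{proposition}

\begin{proof}
Suppose that such a $c$ exists. By the definition of the viscosity inequality, $p_\phi(z_0)=0$. After a translation and a linear change of $z$, we may assume that $(z_0,\phi(z_0))$ is the origin and that the fields $V_j$ are orthonormal there. Then $\nabla\phi(0)=0$. Let $X=D^2\phi(0)$ and $q(z)=\frac12\escpr{Xz,z}$. As $p_\phi(rz)/r\to p_q(z)$ when $r\to 0$, we get from \eqref{eq:operator} that
\begin{equation}
\label{eq:q}
\ff[q]\leq-c\qquad\text{wherever }p_q\neq 0.
\end{equation}
Let $f_0$ be the upper relaxed limit of $f(rz)/r^2$ as $r\to 0$. Then $f_0\leq q$ and $f_0(0)=0$. Under this rescaling $P$ tends to $P_0$ and $\beta$ tends to zero. Hence $\ff[f_0]\geq 0$ in the viscosity sense on $\rr^{2n}$.

For small $\eps>0$, and for $v=f_0$ or $v=q$, define
\[
v^\eps(z)=\sup_b\Big\{T_bv(z)-\frac{|b|^2}{2\eps}\Big\}=\sup_y\Big\{v(y)+\escpr{Ay,z}-\frac{|y-z|^2}{2\eps}\Big\}.
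\]
These suprema are finite and attained, and $f_0^\eps\leq q^\eps$. The function $f_0^\eps$ is semiconvex. A function touching it from above also touches some $T_bf_0-|b|^2/(2\eps)$, so $\ff[f_0^\eps]\geq 0$ in the viscosity sense. By Lemma~\ref{lem:jensen} (i) this inequality holds almost everywhere.

On the other hand, $q^\eps$ is a quadratic form with $D^2q^\eps=X+O(\eps)$. If the supremum is attained at $b$ then $p_{q^\eps}(z)=p_q(z+b)$. So \eqref{eq:q} gives $\ff[q^\eps]\leq-c/2$ almost everywhere when $\eps$ is small. This contradicts Lemma~\ref{lem:liouville}.
\end{proof}

\section{The strong maximum principle}
\label{sec:main}

From now on we assume that $n\geq 2$. This hypothesis enters through the following observation. As $A$ has rank $2n$, the matrix $P_0(\nu)AP_0(\nu)$ has rank at least $2n-2>0$. Hence
\begin{equation}
\label{eq:twist}
c_0:=\min_{|\nu|=1}\,|P_0(\nu)\,A\,P_0(\nu)|^2>0,
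\end{equation}
where $|\cdot|$ denotes the Hilbert--Schmidt norm of a matrix.

In the next two lemmas we work in adapted coordinates. We suppose that $g$ is a $C^2$ function with $\mm[g]\leq 0$ at its regular points, and that $f\leq g$ satisfies $\mm[f]\geq 0$ in the viscosity sense. We denote by $Z$ the closed set $\{f=g\}$. The first lemma is the argument of Hopf and Bony, which we include since $f$ is only semicontinuous.

\begin{lemma}
\label{lem:regular}
If $z_0\in Z$ and $p_g(z_0)\neq 0$, then $Z$ contains a neighbourhood of $z_0$.
\end{lemma}

\begin{proof}
We work in a neighbourhood of $z_0$ where $p_g\neq 0$. We first claim that, if a closed ball with center $z_1$ meets $Z$ only at a boundary point $z'$, then $z'-z_1$ is parallel to $p_g(z')$.

Suppose that it is not, and let
\[
\psi(z)=e^{-\Lambda|z-z_1|^2}-e^{-\Lambda|z'-z_1|^2}.
\]
For $\delta\geq 0$ and small $\eps>0$, equations \eqref{eq:operator} and \eqref{eq:beta} give
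\[
\mm[g-\eps\psi+\delta]\leq-\eps\tr(PD^2\psi)+C\,(\eps|\nabla\psi|+\eps|\psi|+\delta)+O(\eps^2),
\]
where $P$ is evaluated along the graph of $g$ and $C$ does not depend on $\Lambda$. The vector $z'-z_1$ is not in the kernel of $P$. So we can fix $\Lambda$ such that $\tr(PD^2\psi)>C|\nabla\psi|$ at $z'$. As $\psi(z')=0$, there is a small closed ball $B'$ centered at $z'$ on which $\mm[g-\eps\psi+\delta]<0$ whenever $\eps$ is small and $0\leq\delta\leq\eps\max_{B'}|\psi|$.

For small $\eps$ we have $f<g-\eps\psi$ on $\ptl B'$, because $f<g$ on the compact set $\ptl B'\cap\{\psi\geq 0\}$. So $\delta=\max_{B'}(f-g+\eps\psi)$ lies in the range above and is attained in the interior of $B'$. Then $g-\eps\psi+\delta$ touches $f$ from above at a regular point. This contradiction proves the claim.

Let $z\notin Z$ be close to $z_0$, and let $z'$ be a nearest point of $Z$. By the claim, applied to a ball centered at $(z+z')/2$, the vector $z-z'$ is parallel to $p_g(z')$. If $V$ is a $C^1$ vector field orthogonal to $p_g$, it follows that $|\escpr{z-z',V(z)}|\leq C\dist(z,Z)^2$. By Gronwall's inequality, $Z$ is invariant under the local flow of $V$.

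Keep $z$ and $z'$ as above. By \eqref{eq:twist} there are two such fields $V$, $W$ with $\escpr{AV,W}\neq 0$ at $z'$. By differentiating $\escpr{p_g,V}=\escpr{p_g,W}=0$ we get
\[
\escpr{p_g,[V,W]}=-2\,\escpr{AV,W}\neq 0\qquad\text{at }z'.
\]
The commutators of the two flows give points of $Z$ of the form $z'\pm s^2\,[V,W](z')+o(s^2)$. For one of the signs, these points are closer to $z$ than $z'$ when $s$ is small. So no such point $z$ exists.
\end{proof}

The second lemma provides the barrier at singular points.

\begin{lemma}
\label{lem:barrier}
Suppose that $g(0)=0$ and $\nabla g(0)=0$. For every small $r>0$ there are $C^2$ functions $g_s$ on $\overline{B}_r=\{|z|\leq r\}$, defined for small $s>0$, such that
\begin{itemize}
\item[(i)] $g_s(0)=0$, and $g_s=g+s\psi+O(s^2)$ uniformly, where
\[
\psi=\escpr{Sz,z}-\escpr{p_g,Jz}-\tfrac12\,|p_g|^2.
\]
\item[(ii)] $\mm[g_s+\delta]\leq-c_0s/2$ at the regular points of $g_s$, whenever $0\leq\delta\leq sr$.
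\end{itemize}
\end{lemma}

\begin{proof}
The constants in the $O$-terms below depend only on $A$, on the operator $\mm$, and on the $C^2$ norm of $g$ in a fixed ball. Note that $p_g=O(r)$ on $\overline{B}_{2r}$. Let $\hat g=R_{-s}g$, and define
\[
g_s(z)=\min_{|y|\leq 2r}\Big\{\hat g(y)+\escpr{Az,y}+\frac{|y-z|^2}{2s}\Big\}.
\]
For small $s$ the function in braces is strictly convex in $y$. Its minimum is attained at an interior point $y$, which is a $C^1$ function of $z$. The equation for $y$, together with $\nabla g_s(z)=-Ay+(z-y)/s$, gives
\begin{equation}
\label{eq:flow}
z=y+s\,(I-sA)^{-1}p_{\hat g}(y),\qquad p_{g_s}(z)=(I+sA)(I-sA)^{-1}p_{\hat g}(y).
\end{equation}
In particular $g_s$ is $C^2$, and $z$ is regular for $g_s$ if and only if $y$ is regular for $\hat g$. For $z=0$ we have $y=0$, so $g_s(0)=0$. By expanding $\hat g$ around $z$ we get $g_s=\hat g-\frac s2|p_{\hat g}|^2+O(s^2)$. Now (i) follows from \eqref{eq:rotation}.

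Let $z$ be a regular point. Write $X=D^2\hat g(y)$, $B=X+A$, $\nu=\nu_{\hat g}(y)$ and $P_0=P_0(\nu)$. The matrix $(I+sA)(I-sA)^{-1}$ is orthogonal, and $B-2A=B^T$. So \eqref{eq:flow} and its derivative yield
\[
\nu_{g_s}(z)=\nu+2sA\nu+O(s^2),\qquad D^2g_s(z)=X-s\,B^TB+O(s^2).
\]
Therefore
\[
\ff[g_s](z)=\ff[\hat g](y)-s\,\big(|BP_0|^2+4\escpr{X\nu,A\nu}\big)+O(s^2).
\]
We have $|BP_0|^2=|P_0XP_0|^2+|P_0AP_0|^2+|P_0(X-A)\nu|^2$, and $A\nu$ is orthogonal to $\nu$. Hence
\[
|BP_0|^2+4\escpr{X\nu,A\nu}=|P_0XP_0|^2+|P_0AP_0|^2+|P_0(X+A)\nu|^2\geq c_0.
\]
Let $w=e^{-sJ}y$. As $\ff[\hat g](y)=\ff[g](w)$, we conclude that
\begin{equation}
\label{eq:gain}
\ff[g_s](z)\leq\ff[g](w)-c_0s+O(s^2).
\end{equation}

It remains to compare the values of
\[
(\mm-\ff)[\phi]=\tr\big((P-P_0)\,D^2\phi\big)+\beta
\]
for $\phi=g$ at $w$ and for $\phi=g_s+\delta$ at $z$. The two points of the graphs differ by $O(sr)$, and so do the two vectors $p_\phi$. The unit vectors $\nu_\phi$ and the Hessians differ by $O(s)$. The matrix $P(x,p)-P_0(p)$ is smooth in $(x,p/|p|)$ and vanishes at $x=0$. So it is $O(r)$, and so are its derivatives with respect to $p/|p|$. By these estimates and \eqref{eq:beta}, the two values differ by $O(sr)$. From \eqref{eq:gain} and $\mm[g](w)\leq 0$ we obtain
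\[
\mm[g_s+\delta](z)\leq-c_0s+O(sr)+O(s^2),
\]
which proves (ii).
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{th:main}
Let $M$ be a contact sub-Riemannian manifold of dimension $2n+1\geq 5$, and $h$ a locally Lipschitz function on $M$. Let $D\subset M$ be a closed domain bounded by a connected $C^2$ hypersurface $\Sg$, whose mean curvature with respect to the inner normal satisfies $H\geq h$ on $\Sg-\Sg_0$. Let $E\subset D$ be a closed set with mean curvature at most $h$. If $E$ meets $\Sg$, then $E$ contains $\Sg$.
\end{theorem}

\begin{proof}
Around any point of $\Sg$ we take adapted coordinates in which $D=\{t\leq g(z)\}$. We restrict them to a small cylinder $\overline{B}\times[-\tau,\tau]$, with $|g|<\tau/2$. Define
\[
f(z)=\max\,\{t\in[-\tau,\tau]:(z,t)\in E\},
\]
with $f(z)=-\infty$ if there is no such $t$. This function is upper semicontinuous, and $f\leq g$. By \eqref{eq:operator} we have $\mm[g]\leq 0$ at the regular points. We also have $\mm[f]\geq 0$ in the viscosity sense at the points where $f>-\tau$. Only such points occur in the arguments of Proposition~\ref{prop:strict} and Lemma~\ref{lem:regular}. The set $Z=\{f=g\}$ corresponds to $E\cap\Sg$.

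The differential $B=D^2g+A$ of $p_g$ satisfies $B-B^T=2A$, so its rank is at least $n$. Hence the closed set $\Sg_0$ is locally contained in a $C^1$ submanifold of $\Sg$ of codimension $n\geq 2$. It follows that $\Sg-\Sg_0$ is connected and dense in $\Sg$. We distinguish two cases.

\vspace{0.1cm}\noindent$\bullet$ $E$ contains a regular point of $\Sg$. By Lemma~\ref{lem:regular}, the set $E\cap(\Sg-\Sg_0)$ is open and closed in $\Sg-\Sg_0$. So $E$ contains $\Sg-\Sg_0$, and hence $\Sg$.

\vspace{0.1cm}\noindent$\bullet$ $E\cap\Sg$ is a nonempty subset of $\Sg_0$. We will reach a contradiction. Center the coordinates at a point of $E\cap\Sg$, so that $f(0)=g(0)=0$ and $\nabla g(0)=0$. Take $r$, $g_s$ and $\psi$ as in Lemma~\ref{lem:barrier}. As $\psi=O(r^2)$, we may assume that $|\psi|\leq r/2$ on $\overline{B}_r$.

On the compact set $Z\cap\ptl B_r$ we have $p_g=0$, and so $\psi=\escpr{Sz,z}>0$. Hence there is a relatively open set $N\subset\ptl B_r$ containing $Z\cap\ptl B_r$ on which $\psi$ has a positive lower bound. For small $s$ we get $g_s>g\geq f$ on $N$. On the compact set $\ptl B_r-N$, the upper semicontinuous function $f-g$ is bounded above by a negative constant. Thus $f<g_s$ on the whole of $\ptl B_r$ when $s$ is small.

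Let $\delta$ be the maximum of $f-g_s$ on $\overline{B}_r$. We have $\delta\geq f(0)-g_s(0)=0$, so $\delta$ is attained at an interior point. Moreover, $\delta\leq\max(g-g_s)\leq sr$ for small $s$. Therefore $g_s+\delta$ touches $f$ from above, and $\mm[g_s+\delta]\leq-c_0s/2$ at all its regular points. This contradicts Proposition~\ref{prop:strict}.
\end{proof}

Theorem~\ref{th:main} is local, since $M$ can be replaced by any open subset. It has the following consequences.

\begin{corollary}
\label{cor:tangency}
Let $\Sg_1$, $\Sg_2$ be $C^2$ hypersurfaces in $\hhn$, $n\geq 2$, or in any contact sub-Riemannian manifold of dimension at least five. Suppose that they are tangent at a point $x$, that they have the same constant mean curvature with respect to normals which agree at $x$, and that one lies on one side of the other near $x$. Then $\Sg_1$ and $\Sg_2$ coincide near $x$.
\end{corollary}

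\begin{proof}
In a small neighbourhood of $x$, the normals point into closed domains $E\subset D$. By Lemma~\ref{lem:sets} (i) and Theorem~\ref{th:main}, we have $\ptl D\subset E$. Hence $\ptl D\subset\ptl E$, and the two hypersurfaces agree near $x$.
\end{proof}

\begin{corollary}
\label{cor:sphere}
Let $S_H\subset\hhn$, $n\geq 2$, be the rotationally invariant sphere of mean curvature $H>0$ in \cite{rr1}, and $B_H$ the closed ball that it bounds. Any nonempty closed set $E\subset B_H$ with mean curvature at most $H$ contains $S_H$.
\end{corollary}

\begin{proof}
The sphere $S_H$ is of class $C^2$. Translate $B_H$ downwards as long as it contains $E$. In the last position its boundary meets $E$, so it is contained in $E$ by Theorem~\ref{th:main}. As $E\subset B_H$, the translation is trivial.
\end{proof}

\section{Comparison of CMC graphs in $\hhn$}
\label{sec:graphs}

In this section $M=\hhn$, $Az=iz$, and $h$ is a constant $H$. In this case the displacement used in Lemma~\ref{lem:barrier} can be applied to functions with no regularity.

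Let $\Om\subset\mathbb{C}^n$ be a bounded open set. Let $f$ and $-g$ be bounded upper semicontinuous functions on $\overline{\Om}$. For $s>0$ we define
\begin{align*}
f^s(z)&=\max_{y\in\overline{\Om}}\Big\{f(y)+\escpr{Az,y}-\frac{|y-z|^2}{2s}\Big\},
\\
g_s(z)&=\min_{y\in\overline{\Om}}\Big\{g(y)+\escpr{Az,y}+\frac{|y-z|^2}{2s}\Big\}.
\end{align*}
The function $f^s$ is $(1/s)$-semiconvex and $g_s$ is $(1/s)$-semiconcave. On $\overline{\Om}$ we have $f^s\geq f$ and $g_s\leq g$. For $s\leq 1$ and $z\in\overline{\Om}$, the extrema are attained at points with $|y-z|\leq C\sqrt{s}$. We denote by $\Om_s$ the set of points of $\Om$ at distance greater than $C\sqrt{s}$ from $\ptl\Om$.

\begin{lemma}
\label{lem:convolution}
Suppose that $\mm[f]\geq 0$ and $\mm[g]\leq 0$ in $\Om$ in the viscosity sense. Let $\gamma=\arctan s$ and $c_s=4(n-1)\tan(\gamma/2)$. Then $\mm[f^s]\geq c_s$ and $\mm[g_s]\leq-c_s$ in $\Om_s$ in the viscosity sense.
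\end{lemma}

\begin{proof}
Let $\phi$ touch $f^s$ from above at a point $z_0\in\Om_s$ with $p_\phi(z_0)\neq 0$. Let $y_0\in\Om$ be a point where the maximum defining $f^s(z_0)$ is attained, and $\xi=y_0-z_0$. For any linear map $L$, the function
\[
\psi(y)=\phi(z)-\escpr{Az,y}+\frac{|y-z|^2}{2s},\qquad\text{where }z=z_0+L(y-y_0),
\]
touches $f$ from above at $y_0$. For $y=y_0$ the right-hand side, as a function of $z$, has a local minimum at $z_0$. It follows that
\[
p_\phi(z_0)=(1-is)\,\xi/s,\qquad p_\psi(y_0)=(1+is)\,\xi/s.
\]
So $\xi\neq 0$ and $p_\phi(z_0)=e^{-2i\gamma}p_\psi(y_0)$.

We take as $L$ the multiplication by $e^{-2i\gamma}$ on $\mathbb{C}\xi$, and by $e^{-i\gamma}$ on its orthogonal complement. This is an isometry sending $p_\psi(y_0)$ to $p_\phi(z_0)$. If $v$ is a unit vector with $Lv=e^{-i\omega}v$, then
\[
D^2\psi(v,v)=D^2\phi(Lv,Lv)-2\sin\omega+\frac{2\,(1-\cos\omega)}{\tan\gamma}.
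\]
The sum of the last two terms is $0$ for $\omega=2\gamma$, and $-2\tan(\gamma/2)$ for $\omega=\gamma$. By taking the trace over the orthogonal complement of $p_\psi(y_0)$, we get
\[
0\leq\mm[\psi](y_0)=\mm[\phi](z_0)-c_s.
\]
The same computation with $-s$ in place of $s$ proves the statement for $g_s$.
\end{proof}

\begin{theorem}
\label{th:comparison}
Let $n\geq 2$, $H\in\rr$, and let $\Om\subset\mathbb{C}^n$ be a bounded open set. Let $f$ and $-g$ be bounded upper semicontinuous functions on $\overline{\Om}$. Suppose that $f$ is a subsolution and $g$ is a supersolution of \eqref{eq:cmc}, that is, $\mm[f]\geq 0$ and $\mm[g]\leq 0$ in $\Om$ in the viscosity sense. If $f\leq g$ on $\ptl\Om$, then $f\leq g$ in $\Om$.
\end{theorem}

\begin{proof}
Suppose that $\max(f-g)>0$. Then $\max_{\overline{\Om}}(f^s-g_s)\geq\max(f-g)$. By semicontinuity, the points where $f^s-g_s$ attains its maximum do not accumulate on $\ptl\Om$ as $s\to 0$. So we can fix $s$ such that the maximum is attained at a point $z_0\in\Om_s$. Both functions are differentiable at $z_0$, with the same gradient.

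By Lemma~\ref{lem:convolution} and Lemma~\ref{lem:jensen} (i), we have $\mm[f^s]-\mm[g_s]\geq 2c_s>0$ almost everywhere near $z_0$. If $p_{f^s}(z_0)\neq 0$, this contradicts Lemma~\ref{lem:jensen} (ii) with $\chi=0$.

So $z_0$ is singular. We apply $T_{z_0}$ and subtract a constant from each function. Then $z_0=0$, both functions and their gradients vanish at the origin, and near it
\[
-\frac{|z|^2}{2s}\leq f^s\leq g_s\leq\frac{|z|^2}{2s}.
\]
The rescaled functions $f^s(rz)/r^2$ and $g_s(rz)/r^2$ are locally uniformly bounded. They are $(1/s)$-semiconvex and $(1/s)$-semiconcave, respectively. Along a sequence $r\to 0$ they converge locally uniformly to functions $f_0\leq g_0$ on $\rr^{2n}$. The term $2nH|p|$ disappears in the limit, so $\ff[f_0]\geq c_s$ and $\ff[g_0]\leq-c_s$ in the viscosity sense. These inequalities hold almost everywhere by Lemma~\ref{lem:jensen} (i). This contradicts Lemma~\ref{lem:liouville}.
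\end{proof}

In particular, the Dirichlet problem for \eqref{eq:cmc} has at most one viscosity solution which is continuous up to the boundary. We finish with two further consequences. The first is a theorem of Rad\'o type, which applies to immersed minimal hypersurfaces by Lemma~\ref{lem:sets} (ii).

\begin{corollary}
\label{cor:rado}
Let $n\geq 2$ and let $\Om\subset\mathbb{C}^n$ be a bounded open set. Let $E\subset\overline{\Om}\times\rr$ be a compact set with mean curvature at most $0$ in $\Om\times\rr$. If every vertical line over $\ptl\Om$ meets $E$ in at most one point, then so does every vertical line over $\Om$.
\end{corollary}

\begin{proof}
Choose $\tau$ so that $|t|<\tau$ on $E$. Let $f(z)$ and $g(z)$ be the largest and the smallest $t$ with $(z,t)\in E$. If there is no such $t$, put $f(z)=-\tau$ and $g(z)=\tau$. Constant functions solve \eqref{eq:cmc} with $H=0$. So $f$ is a subsolution and $g$ is a supersolution. As $f\leq g$ on $\ptl\Om$, Theorem~\ref{th:comparison} gives $f\leq g$ in $\Om$.
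\end{proof}

The sub-Riemannian area of the graph of a Lipschitz function $v$ over $B$ is $\int_B|p_v|\,dz$.

\begin{corollary}
\label{cor:minimizing}
Let $n\geq 2$ and let $f$ be a Lipschitz function on a closed ball $\overline{B}\subset\mathbb{C}^n$. Suppose that $f$ is a viscosity solution of \eqref{eq:cmc} in $B$ with $H=0$. Then $f$ minimizes area among the Lipschitz functions with the same boundary values. This applies to every $C^{1,1}$ function with $\ff[f]=0$ almost everywhere.
\end{corollary}

\begin{proof}
Take smooth functions $\varphi_k\to f$ uniformly on $\overline{B}$, with uniformly bounded gradients. By \cite[Theorem A]{chy}, smooth boundary values on a ball are attained by a Lipschitz minimizer of the area. Let $f_k$ be such a minimizer, with $f_k=\varphi_k$ on $\ptl B$.

Each $f_k$ is a viscosity solution. Indeed, suppose that $\phi$ touches $f_k$ from above at a regular point where $\ff[\phi]=|p_\phi|\divv\nu_\phi<0$. We may assume that the contact is strict. For small $\eps>0$, the component $G$ of $\{f_k>\phi-\eps\}$ containing that point lies in a region where $\divv\nu_\phi<0$. Then
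\[
\int_G\big(|p_{f_k}|-|p_\phi|\big)\geq\int_G\escpr{\nu_\phi,\nabla(f_k-\phi)}=-\int_G(f_k-\phi+\eps)\,\divv\nu_\phi>0,
\]
which contradicts minimality. Test functions from below are treated in the same way. By Theorem~\ref{th:comparison} we get $|f_k-f|\leq\max|\varphi_k-f|$, so $f_k\to f$ uniformly.

Let $v$ be Lipschitz with $v=f$ on $\ptl B$. Let $\zeta$ be a cutoff function which equals $1$ on $\ptl B$, is supported in a collar of width $\delta$, and satisfies $|\nabla\zeta|\leq 1/\delta$. By comparing $f_k$ with $v+\zeta\,(\varphi_k-f)$ we obtain
\[
\int_B|p_{f_k}|\leq\int_B|p_v|+C\delta+C\max|\varphi_k-f|.
\]
We let $k\to\infty$, use the lower semicontinuity of the area, and then let $\delta\to 0$.

Finally, a $C^{1,1}$ function with $\ff[f]=0$ almost everywhere is a viscosity solution, by Lemma~\ref{lem:jensen} (ii) applied to $f$ and a test function.
\end{proof}

\begin{remark}
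For a $C^2$ solution with $n\geq 2$, the singular set has codimension at least two. It is then negligible for the divergence theorem, and Corollary~\ref{cor:minimizing} follows from a calibration argument, see \cite{chy}. For $C^{1,1}$ or Lipschitz functions no such bound on the singular set is available a priori, and our proof does not need one. In $\hh^1$ the conclusion fails even for polynomials: $xy+y^2$ in Example~\ref{ex:h1} is not a minimizer, since its horizontal normal has a jump in its normal component across the singular line.
\end{remark}

\begin{thebibliography}{CHMY}

\bibitem[Ba]{balogh}
Z.~M. Balogh, \emph{Size of characteristic sets and functions with prescribed gradient}, J. Reine Angew. Math. \textbf{564} (2003), 63--83.

\bibitem[BC]{bc}
E.~Baspinar and G.~Citti, \emph{Uniqueness of viscosity mean curvature flow solution in two sub-Riemannian structures}, arXiv:1610.06031.

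\bibitem[Bo]{bony}
J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

\bibitem[CC]{cc}
L.~Capogna and G.~Citti, \emph{Generalized mean curvature flow in Carnot groups}, Comm. Partial Differential Equations \textbf{34} (2009), 937--956.

\bibitem[CKL1]{ckl1}
W.-C. Chen, W.-T. Kao and C.-K. Lien, \emph{Stable rigidity in the Heisenberg groups}, arXiv:2610.03900.

\bibitem[CKL2]{ckl2}
W.-C. Chen, W.-T. Kao and C.-K. Lien, \emph{The isoperimetric inequality in higher-dimensional Heisenberg groups}, arXiv:2610.03905.

\bibitem[CCHY]{cchy}
J.-H. Cheng, H.-L. Chiu, J.-F. Hwang and P.~Yang, \emph{Strong maximum principle for mean curvature operators on subriemannian manifolds}, Math. Ann. \textbf{372} (2018), 1393--1435.

\bibitem[CHMY]{chmy}
J.-H. Cheng, J.-F. Hwang, A.~Malchiodi and P.~Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 129--177.

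\bibitem[CHY]{chy}
J.-H. Cheng, J.-F. Hwang and P.~Yang, \emph{Existence and uniqueness for $p$-area minimizers in the Heisenberg group}, Math. Ann. \textbf{337} (2007), 253--293.

\bibitem[CIL]{cil}
M.~G. Crandall, H.~Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem[EP]{ep}
Y.~Eliashberg and L.~Polterovich, \emph{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. \textbf{10} (2000), 1448--1476.

\bibitem[FLM]{flm}
F.~Ferrari, Q.~Liu and J.~J. Manfredi, \emph{On the horizontal mean curvature flow for axisymmetric surfaces in the Heisenberg group}, arXiv:1210.1086.

\bibitem[Fr]{frankel}
T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

\bibitem[Pa]{pauls}
S.~D. Pauls, \emph{Minimal surfaces in the Heisenberg group}, Geom. Dedicata \textbf{104} (2004), 201--231.

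\bibitem[RR1]{rr1}
M.~Ritor\'e and C.~Rosales, \emph{Rotationally invariant hypersurfaces with constant mean curvature in the Heisenberg group $\hhn$}, J. Geom. Anal. \textbf{16} (2006), 703--720.

\bibitem[RR2]{rr2}
M.~Ritor\'e and C.~Rosales, \emph{Area-stationary surfaces in the Heisenberg group $\hh^1$}, Adv. Math. \textbf{219} (2008), 633--671.

\bibitem[SW]{sw}
B.~Solomon and B.~White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. \textbf{38} (1989), 683--691.

\bibitem[Wa]{wang}
C.~Wang, \emph{The comparison principle for viscosity solutions of fully nonlinear subelliptic equations in Carnot groups}, arXiv:math/0309078.

\bibitem[Wh]{white}
B.~White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. \textbf{102} (2016), 501--535.

\end{thebibliography}

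\end{document}
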